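\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ww}{\mathcal{W}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}_\xi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantization of K-contact manifolds and irremovable obstructions]{Deformation quantization of K-contact manifolds and irremovable obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical Wick-type deformation quantization of a K-contact manifold promotes every classical observable to a quantum one without corrections, and that the local form of this property characterizes K-contact metrics. The absence of obstructions was previously known for Sasakian manifolds. We also show that the hypothesis cannot be dropped, whatever quantization is used: every cooriented contact structure is defined by a form for which no deformation quantization quantizes all classical observables. On a closed manifold, such forms approximate every K-contact form in the $C^\infty$ topology.
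\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{ES1}, Elfimov and Sharapov extended Fedosov's method \cite{Fed} to contact manifolds. In their framework, a classical observable is a function annihilated by the Reeb vector field $\xi$, and a quantum observable is a formal series annihilated by a deformation $\Delta=\xi+\nu\Delta_1+\cdots$ of this field. Let us call a quantization \emph{complete} if every classical observable is the leading term of a quantum one. In \cite{ES2}, the same authors attached a canonical Wick-type quantization to each contact metric structure and proved that it is complete on Sasakian manifolds. For K-contact manifolds they showed that $\Delta_1=0$, which leaves the higher obstructions undecided.

One would also like to know whether incompleteness is a property of the contact manifold or only a defect of a particular scheme. The obstructions of \cite{ES1,ES2} refer to quantizations built from a chosen connection or metric. Similarly, the example of \cite[Sec.~7]{BHW}, where quantum reduction leaves too few observables, concerns a particular choice of quantum data. Cohomological obstructions to coisotropic reduction are studied in \cite{Bor}. A Hamiltonian action with no invariant star product is given in \cite{Tang}, but there the action itself is not allowed to deform. None of these results excludes that every contact form has some complete quantization. In this paper we settle the K-contact case to all orders and then disprove this general statement.

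The K-contact case rests on a contact version of the deformed Cartan formula, familiar from the theory of quantum momentum maps \cite{Neu,MN}. We combine it with the fibrewise equivalence of the Wick and Weyl products, which is known to produce a Ricci form on symplectic manifolds \cite{DLS,KS}. The counterexamples use two ideas from other fields. One is the rescaling of return maps near a homoclinic band to H\'enon-like maps, along with the creation of open sets of periodic points by small perturbations. This is due to Gonchenko, Turaev, and Shilnikov \cite{GTS}; see also \cite{GT,BT}. The other is the five-periodic recurrence of Lyness \cite{Lyn}, whose periodicity survives quantization only after a correction, the one contained in the quantum dilogarithm \cite{FK}. We prove what we need of both.

Our results are as follows. First, the canonical operator $\Delta$ equals $\xi$ if and only if the metric is K-contact (Theorem \ref{TK}). Thus no obstruction arises on K-contact manifolds, and CR integrability is not needed. Second, for other metrics the first obstruction is governed by a Ricci form. It can be nonzero even for the standard contact form of a sphere (Sec.~\ref{S4}), although for K-contact forms a change of quantization always restores completeness (Corollary \ref{CK}). Third, there are obstructions that no change of metric or quantization removes. They occur for every cooriented contact structure and, on closed manifolds, arbitrarily $C^\infty$-close to every K-contact form (Theorem \ref{TN} and Corollary \ref{CN}).

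\section{Contact metric manifolds and their quantization}\label{S2}

We keep the conventions of \cite{ES2}. Let $(M,\lambda)$ be a contact manifold of dimension $2m+1\geq 3$ with Reeb field $\xi$, and put $\omega=d\lambda$ and $\cc=\ker\lambda$. The Jacobi bivector $\pi$ is determined by
$$
\lambda_j\pi^{jk}=0\,,\qquad \pi^{jl}\omega_{lk}=\delta^j_k-\xi^j\lambda_k\,.
$$
A Riemannian metric $g$ is \emph{associated} with $\lambda$ if $\lambda=g(\xi,\cdot)$ and the tensor $\phi$ defined by $\omega(X,Y)=g(X,\phi Y)$ obeys $\phi^2=-I+\xi\otimes\lambda$. Its Wick tensor is $h^{jk}=g^{jk}+i\pi^{jk}$. An associated metric is \emph{K-contact} if $\Lie g=0$, and a contact form is K-contact if it admits such a metric. Functions are complex-valued unless stated otherwise, and $C^\infty_\xi(M)$ denotes the algebra of \emph{classical observables}, that is, of $\xi$-invariant functions.

\begin{definition}\label{Def}
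A \emph{deformation quantization} of $(M,\lambda)$ is a pair of $\mathbb{C}[\![\nu]\!]$-(bi)linear operations on $C^\infty(M)[\![\nu]\!]$,
$$
a\ast b=ab+\sum_{k\geq1}\nu^kC_k(a,b)\,,\qquad \Delta=\xi+\sum_{k\geq1}\nu^k\Delta_k\,,
$$
with (bi)differential coefficients, such that
\begin{enumerate}
\item $C_1(a,b)-C_1(b,a)=i\pi(da,db)$;
\item the space $\ker\Delta$ of \emph{quantum observables} is closed under $\ast$, and $\ast$ is associative on it.
\end{enumerate}
It is of \emph{Wick type} for $g$ if $C_1(a,b)=\frac12h(da,db)$. A classical observable is \emph{quantizable} if it is the leading term of a quantum one.
\end{definition}

This covers \cite[Def.~3.1]{ES2} and, after the substitution $\nu\to i\nu$, \cite[Def.~4.1]{ES1}. Condition (2) is imposed on global solutions only.

Let us recall the canonical quantization of \cite[Sec.~3]{ES2}. It starts from an affine connection $\nabla$ that is built naturally from $(\lambda,g)$ and parallelizes $\lambda,\xi,\omega,g,\phi$. Let $\ww$ be the space of formal series $a(x,y,\nu)$ in $\nu$ and the fibre coordinates $y^j$ of $TM$ such that $\xi^j\partial a/\partial y^j=0$. It is graded by $\deg y=1$, $\deg\nu=2$, and carries the product
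$$
a\circ b=\exp\Big(\frac\nu2h^{jk}\frac{\partial^2}{\partial y^j\partial z^k}\Big)a(y)b(z)\Big|_{z=y}\,.
$$
On the algebra $\ww\otimes\Lambda$ of $\ww$-valued forms we have
$$
\delta=dx^j\wedge\frac{\partial}{\partial y^j}=\frac i\nu[\theta,\cdot\,]\,,\qquad \theta=\omega_{jk}y^jdx^k\,,\qquad d_\nabla^2=\frac i\nu[R,\cdot\,]\,,
$$
where $R$ is homogeneous quadratic in $y$. Put $T=-d_\nabla\theta$. The homotopy operator $\delta^{-1}$ depends only on $\lambda$ and raises the degree in $y$ by one. Both $\delta$ and $\delta^{-1}$ anticommute with $i_\xi$, and $\delta^{-1}\delta a=a-a|_{y=0}$ for $a\in\ww$. The recursion $r=\delta^{-1}(T+R+d_\nabla r+\frac i\nu r\circ r)$ defines a one-form $r=r_2+r_3+\cdots$ with $r_2=\delta^{-1}T$ and $r|_{y=0}=0$. It satisfies
\begin{equation}\label{flat}
\delta r=T+R+d_\nabla r+\frac i\nu r\circ r\,,
\end{equation}
so that $D=d_\nabla-\delta+\frac i\nu[r,\cdot\,]$ squares to zero. The quantum lift $Qa$ of $a\in C^\infty(M)[\![\nu]\!]$ is the solution of $Qa=a+\delta^{-1}(D+\delta)Qa$, and the \emph{canonical quantization} is
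\begin{equation}\label{can}
a\ast b=(Qa\circ Qb)|_{y=0}\,,\qquad \Delta a=(i_\xi DQa)|_{y=0}\,.
\end{equation}
By \cite[Thm.~3.5]{ES2}, the $D$-flat sections of $\ww$ are exactly the sections $Qa$ with $\Delta a=0$. In particular, a flat section vanishing at $y=0$ is zero. All of this restricts to any open subset of $M$.

\section{K-contact manifolds and quantum observables}\label{S3}

Unless $g$ is K-contact, the Lie derivative $\Lie$ does not differentiate the $\circ$-product. It always differentiates the Weyl product $\bullet$, obtained by replacing $h$ with $i\pi$. The two are related by
$$
G(a\circ b)=Ga\bullet Gb\,,\qquad G=\exp\Big(-\frac\nu4L_y\Big)\,,\qquad L_y=g^{jk}\frac{\partial^2}{\partial y^j\partial y^k}\,.
$$
The operator $G$ preserves the degree and commutes with $\delta$, $d_\nabla$, and $i_\xi$. Writing $\ad(a)=\frac i\nu[a,\cdot\,]_\bullet$, we have $\delta=\ad\theta$, $d_\nabla^2=\ad R$, and
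$$
\tilde D:=GDG^{-1}=d_\nabla-\delta+\ad(Gr)\,.
$$
To a section $A$ of $\mathfrak{sp}(\cc)$ we assign the element $q_A=-\frac12\omega_{jl}A^l_ky^jy^k$. Then
\begin{equation}\label{qA}
\ad(q_A)=-A^j_ky^k\frac{\partial}{\partial y^j}\,,\qquad L_yq_A=-\tr(\phi A)\,.
\end{equation}
In particular, $R=q_F$, where $F$ is the curvature of $\nabla$ on $\cc$. Since both $\nabla_\xi$ and $\Lie$ annihilate $\lambda$, $\xi$, and $\omega$, their difference $B=\nabla_\xi-\Lie$ is a section of $\mathfrak{sp}(\cc)$. Define
$$
q=q_B\,,\qquad s=q+i_\xi r\,,\qquad Z=i_\xi R+d_\nabla q\,.
$$

\begin{lemma}\label{L31}
On every contact metric manifold, $s$ vanishes at $y=0$ and starts in degree three. Moreover, $[\Lie,d_\nabla]=\ad Z$ and
\begin{equation}\label{key}
i_\xi\tilde D=\Lie+\ad(Gs)\quad\text{on }\ww\,,\qquad \tilde D(Gs)=\Lie(Gr)+GZ\,.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{qA}), Cartan's formula on $\ww\otimes\Lambda$ reads
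\begin{equation}\label{cartan}
i_\xi d_\nabla+d_\nabla i_\xi=\Lie+\ad q\,.
\end{equation}
Apply it to $\theta$. As $i_\xi\theta=\Lie\theta=0$, we get $i_\xi T=\delta q$. Hence $i_\xi r_2=-\delta^{-1}\delta q=-q$, so $s$ starts in degree three. It vanishes at $y=0$ because $q$ and $r$ do.

Commuting (\ref{cartan}) with $d_\nabla$ gives $\ad(i_\xi R)=[\Lie,d_\nabla]-\ad(d_\nabla q)$, which is the formula for $\ad Z$. The first identity in (\ref{key}) follows from (\ref{cartan}), since $i_\xi\delta=0$ on $\ww$ and $Gq-q$ is central.

Finally, put $\tilde r=Gr$, apply $G$ to (\ref{flat}), and contract with $\xi$. Using (\ref{cartan}) once more, we find
$$
-\delta i_\xi\tilde r=\delta q+(GZ-d_\nabla Gq)+\big(\Lie\tilde r+\ad(q)\tilde r-d_\nabla i_\xi\tilde r\big)+\ad(i_\xi\tilde r)\tilde r\,.
$$
Since $Gs=Gq+i_\xi\tilde r$, this is the second identity in (\ref{key}).
\end{proof}

\begin{theorem}\label{TK}
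For the canonical quantization of a contact metric manifold, the following are equivalent:
\begin{enumerate}
\item[(a)] the metric is K-contact;
\item[(b)] $\Delta=\xi$;
\item[(c)] every classical observable on every open subset of $M$ is a quantum observable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). The local Reeb flow preserves $\lambda$ and $g$, and therefore $\nabla$, $G$, and $r$. Thus $\Lie(Gr)=0$ and $\ad Z=0$. Being central and homogeneous quadratic in $y$, the form $Z$ vanishes. Now (\ref{key}) gives $Ds=0$. Since $s|_{y=0}=0$, we conclude that $s=0$. Hence $i_\xi D=G^{-1}\Lie G=\Lie$ on $\ww$, and
$$
\Delta a=(\Lie Qa)|_{y=0}=\xi a\,.
$$
This proves (b), which obviously implies (c).

Assume (c), and let $a,b$ be local classical observables. Both $ab$ and $a\ast b$ belong to $\ker\Delta$, so the leading term $\frac\nu2h(da,db)$ of their difference is $\xi$-invariant. Its symmetric part gives $(\Lie g^{jk})\partial_ja\,\partial_kb=0$. The differentials of local classical observables span the annihilator of $\xi$. Also, $(\Lie g^{jk})\lambda_k=0$, because $g^{jk}\lambda_k=\xi^j$. Therefore $\Lie g=0$.
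\end{proof}

\begin{cor}\label{CK}
On a K-contact manifold the algebra of quantum observables of the canonical quantization is $(C^\infty_\xi(M)[\![\nu]\!],\ast)$. If $\lambda$ is a K-contact form, then every metric $g$ associated with $\lambda$ admits a complete quantization of Wick type.
\end{cor}

\begin{proof}
The first claim is part (b) above. Let $(\ast,\xi)$ be the canonical quantization for a K-contact metric $g_0$. Put $V=1+\frac\nu4(\mathbb{L}_g-\mathbb{L}_{g_0})$, where $\mathbb{L}_g$ is the Laplace operator of $g$. The product $V(V^{-1}a\ast V^{-1}b)$ and the operator $V\xi V^{-1}$ form a quantization of Wick type for $g$. Its quantum observables include $Va$ for all $a\in C^\infty_\xi(M)$.
\end{proof}

\section{The first obstruction}\label{S4}

Lemma \ref{L31} also identifies the first obstruction of the canonical quantization, whose geometric meaning was asked for in \cite[Sec.~4]{ES2}. Define
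$$
\beta=\frac14L_yr_2\,,\qquad \varrho=-\frac14\tr(\phi F)+d\beta\,.
$$
The two-form $\varrho$ is closed by the Bianchi identity. For a classical observable $a$, put $X_a^j=\pi^{jk}\partial_ka$ and $\square a=L_y(Qa)_2$. Here $(Qa)_2$ is the component of degree two, which is homogeneous quadratic in $y$.

\begin{proposition}\label{P41}
For every classical observable $a$,
\begin{equation}\label{D1}
\Delta_1a=-\frac14\xi(\square a)-\varrho(\xi,X_a)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $Gs=u_3+u_4+\cdots$. In degree two and at $y=0$, the second identity in (\ref{key}) gives
$$
\delta u_3|_{y=0}=\nu\Big(\Lie\beta+\frac14L_yZ\Big)\,.
$$
From $i_\xi r_2=-q$ and (\ref{qA}) we obtain
\begin{equation}\label{beta}
\beta(\xi)=-\frac14L_yq=\frac14\tr(\phi B)\,,\qquad L_yZ=-i_\xi\tr(\phi F)-4\,d(\beta(\xi))\,.
\end{equation}
Hence the part of $u_3$ linear in $y$ equals $\nu\varrho(\xi,\partial_j)y^j$.

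In a flow box of $\xi$, extend $a$ to a quantum observable $\hat a=a+\nu a_1+\cdots$, so that $\xi a_1=-\Delta_1a$. The section $b=GQ\hat a$ is $\tilde D$-flat. Its component of degree one is $y^k\partial_ka$, and $b|_{y=0}=a+\nu(a_1-\frac14\square a)+O(\nu^2)$. By (\ref{key}), $\Lie b+\ad(Gs)b=0$. In degree two and at $y=0$ this says that $\xi(a_1-\frac14\square a)=\varrho(\xi,X_a)$.
\end{proof}

Thus $a$ is quantizable to first order if and only if $\varrho(\xi,X_a)$ is a derivative along $\xi$. In particular, its integral over each closed Reeb orbit must vanish. Integration over $M$, in contrast, gives no condition. Indeed, with $v=\lambda\wedge\omega^m$, the form $\varrho(\xi,X_a)v$ is a constant multiple of the exact form $\varrho\wedge da\wedge\omega^{m-1}$. On a closed manifold we therefore have $\int_M v\,\Delta_1a=0$ for all $a\in C^\infty_\xi(M)$, so the $f$-characters of \cite[Sec.~4]{ES2} vanish identically.

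\begin{proposition}
The round Sasakian metric on $S^{2m+1}$ is a $C^\infty$-limit of metrics, associated with the same contact form, whose canonical quantization is obstructed in the first order.
\end{proposition}

\begin{proof}
Over a ball in the base of the Hopf fibration, choose a $\xi$-invariant unitary frame of $\cc$ and an angle $t$ along the fibres. In this frame the round structure consists of $2\times2$ blocks $J$ with $J^2=-1$. Let $f$ be a real function with compact support in the ball. Replace the first block by
$$
J\cosh f+K\sinh f\,,\qquad K=e^{tJ}\operatorname{diag}(1,-1)\,.
$$
This defines an associated metric, which tends to the round one as $f\to0$. From $KJ=-JK$ and $K^2=1$ we compute $\tr(\phi\,d\phi\wedge d\phi)=4\sinh f\,df\wedge dt$.

Let $\Gamma$ be the matrix of the new connection $\nabla$ in the same frame. Then $\Gamma(\xi)=B$, $d\phi=\phi\Gamma-\Gamma\phi$, and $F=d\Gamma+\Gamma\wedge\Gamma$. It follows that
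$$
\tr(\phi F)=d\tr(\phi\Gamma)-\tr(\phi\,\Gamma\wedge\Gamma)=d\tr(\phi\Gamma)-\frac14\tr(\phi\,d\phi\wedge d\phi)\,.
$$
Hence $\varrho=\frac14d(\cosh f)\wedge dt+d\beta'$ with $\beta'=\beta-\frac14\tr(\phi\Gamma)$, and $\beta'(\xi)=0$ by (\ref{beta}). Since $[\xi,X_a]=0$, we have $d\beta'(\xi,X_a)=\xi(\beta'(X_a))$. The integral of $\varrho(\xi,X_a)$ over a fibre is thus a nonzero constant times $X_a\cosh f$. So no classical observable with $X_af\not\equiv0$ is quantizable.
\end{proof}

\section{The quantum return map}\label{S5}

From now on $(\ast,\Delta)$ is an arbitrary quantization in the sense of Definition \ref{Def}. Let $\Sigma=\Sigma_1\times\Sigma_2\subset\R^2\times\R^{2m-2}$ be a product of open balls centred at the origin. We denote by $(x,p)$ the coordinates on $\Sigma_1$ and by $\alpha$ a primitive of the standard symplectic form $dx\wedge dp+\cdots$. By a \emph{tube} we mean a relatively compact open subset $\R/\mathbb{Z}\times\Sigma$ of $M$ on which
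$$
\lambda=\alpha+(\mathrm{const}+H_t)\,dt
$$
for a compactly supported real function $H$. The tube is \emph{flat} if $H=0$. The Reeb field of a tube is a nonzero multiple of $\partial_t+X_{H_t}$, where $X_H=H_p\partial_x-H_x\partial_p+\cdots$. Hence the return map $\psi$ of the slice $\Sigma=\{t=0\}$ is the time-one map of $H_t$.

Let $P^{jk}$ be the standard Poisson tensor of $\Sigma$, with $P^{xp}=1$, and put
$$
P(a,b)=P^{jk}\partial_ja\,\partial_kb\,,\qquad P^2(a,b)=P^{jk}P^{ln}\partial_j\partial_la\,\partial_k\partial_nb\,.
$$
We set $\hbar=\pm i\nu$, choosing the sign so that $i\nu\pi$ induces $\hbar P$ on the slice. To a symplectic map $\varphi$ we assign the third-order operator
\begin{equation}\label{S}
S_\varphi=\frac1{24}P^{jk}P^{ln}\,\Gamma^e_{jl}\,\partial_e\partial_k\partial_n\,,\qquad \Gamma^e_{jl}=\big((D\varphi)^{-1}\big)^e_k\,\partial_j\partial_l\varphi^k\,.
\end{equation}
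It vanishes for affine $\varphi$. If $\varphi$ is planar and $\kappa,\kappa'$ are affine maps of the plane with the same Jacobian $\eta$, then
\begin{equation}\label{scale}
\kappa^\ast S_\varphi(\kappa^\ast)^{-1}=\eta^{-2}S_{\kappa'^{-1}\varphi\kappa}\,.
\end{equation}

The next lemma shows that $S_\psi$ is forced on any quantization with enough observables.

\begin{lemma}\label{L51}
Suppose that real classical observables $f_1,\dots,f_{2m}$ are quantizable. Let $\oo\subset\Sigma$ be the open $\psi$-invariant set where $f_1\neq0$ and $df_1\wedge\dots\wedge df_{2m}\neq0$. Then there is an operator $\Psi$ on $C^\infty(\Sigma)[\hbar]/\hbar^3$ with the following properties for each $N\geq1$.
\begin{enumerate}
\item[(a)] On $\oo$,
$$
\Psi^N=\big(1+\hbar A_1+\hbar^2(S_{\psi^N}+A_2)\big)(\psi^N)^\ast\,,
$$
where $A_j$ is a differential operator of order at most $j$ whose coefficients are smooth on the whole of $\Sigma$.
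\item[(b)] If $\psi^N$ is the identity near a point of $\oo$, then $\Psi^N=1$ near that point.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $\hbar^3$. Pass to the cover $\R\times\Sigma$ and label each Reeb orbit by its intersection with $t=0$. After multiplication by a nowhere vanishing function, $\Delta$ becomes $\partial_t+O(\hbar)$. Integrating order by order, we see that the equation $\Delta\hat a=0$ has a unique solution with $\hat a|_{t=0}=a$. It is of the form $\hat a=E(t)a$, where $E(t)=1+O(\hbar)$ is a series of differential operators on $\Sigma$. Define
$$
a\star b=(Ea\ast Eb)|_{t=0}\,,\qquad \Psi=E(1)^{-1}\psi^\ast\,.
$$
The product $\star$ is bidifferential, and its commutator is $\hbar P+O(\hbar^2)$.

Let $\mathcal A$ be the space of restrictions to $\Sigma$ of the quantum observables of $M$. It is an associative algebra under $\star$, and $\Psi a=a$ for all $a\in\mathcal A$. The leading terms of its elements include all polynomials in $f_1,\dots,f_{2m}$ divisible by $f_1$. These polynomials realize every finite jet at any point of $\oo$. By induction on the power of $\hbar$, the elements of $\mathcal A$ realize every finite jet of a series at such a point. Consequently (b) holds, and the identities
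\begin{equation}\label{hom}
(a\star b)\star c=a\star(b\star c)\,,\qquad \Psi(a\star b)=\Psi a\star\Psi b
\end{equation}
are valid on $\oo$ for arbitrary $a,b,c$.

We now normalize $\star$. For a differential operator $V$, put $\partial V(a,b)=V(ab)-aVb-bVa$. In terms of full symbols,
\begin{equation}\label{diag}
\partial V(\zeta,\zeta)=\sum_d(2^d-2)V^{(d)}(\zeta)\,,
\end{equation}
where $V^{(d)}$ is the homogeneous part of degree $d$. By the Hochschild--Kostant--Rosenberg theorem \cite[Sec.~4.6]{Kon}, a bidifferential Hochschild cocycle $C$ is the sum of some $\partial V$ and a bivector. Formula (\ref{diag}) shows that one may take $V^{(1)}=0$ and $V^{(d)}(\zeta)=C^{(d)}(\zeta,\zeta)/(2^d-2)$ for $d\neq1$. This expression defines a smooth operator on all of $\Sigma$ even if $C$ is a cocycle only on $\oo$.

Apply this to the first coefficient of $\star$, which is a cocycle on $\oo$ by (\ref{hom}). After conjugating $\star$ and $\Psi$ by $1-\hbar V$, that coefficient equals $\frac12P$ on $\oo$. By comparison with the Moyal product, the second coefficient minus $\frac18P^2$ is then a cocycle on $\oo$. A second conjugation, by an operator $1-\hbar^2V'$ with smooth coefficients on $\Sigma$, gives
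$$
a\star b=ab+\frac\hbar2P(a,b)+\frac{\hbar^2}8P^2(a,b)+\hbar^2(\text{skew-symmetric})\quad\text{on }\oo\,.
$$
Conjugation affects neither (b) nor (\ref{hom}).

Write $\Psi^N=(1+\hbar B_1+\hbar^2B_2)(\psi^N)^\ast$; the coefficients of $B_1$ and $B_2$ are smooth on $\Sigma$. The map $\psi^N$ preserves $P$ and carries $P^2$ to the operator $\tilde P^2$ obtained by replacing $\partial_j\partial_l$ with $\partial_j\partial_l-\Gamma^e_{jl}\partial_e$. Here $\Gamma$ is given by (\ref{S}) for $\varphi=\psi^N$. On $\oo$, the operator $\Psi^N$ respects $\star$. In the first order this gives $\partial B_1=0$, so $B_1$ is a vector field there. The symmetric part of the second order gives
$$
\partial B_2(a,b)=B_1a\,B_1b+\frac18(P^2-\tilde P^2)(a,b)\,.
$$
The right-hand side has total order at most three, and the cubic part of its symbol on the diagonal is $6S_{\psi^N}(\zeta)$. By (\ref{diag}), $B_2-S_{\psi^N}$ has order at most two on $\oo$. It remains to let $A_1$ and $A_2$ be the parts of $B_1$ and $B_2$ of order at most one and two, respectively.
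\end{proof}

\section{Periodic orbits and irremovable obstructions}\label{S6}

We will construct return maps for which properties (a) and (b) of Lemma \ref{L51} are incompatible. Let us begin with a model. For a real function $w$, consider the area-preserving map
$$
\Phi_w(u,v)=(w(u)-v,\,u)\,,\qquad S_{\Phi_w}=-\frac1{24}w''(u)\,\partial_v^3\,.
$$
Given an area-preserving map $\Phi$, a point $o$ of minimal period $L$, and a function $f$ defined near $o$, put
$$
\Theta_\Phi(f)=\sum_{j=0}^{L-1}S_\Phi(f\circ\Phi^{L-j})(\Phi^jo)\,.
$$
This is the coefficient of $\hbar^2$ in $\big((1+\hbar^2S_\Phi)\Phi^\ast\big)^Lf$ at $o$. It depends only on $f$ and the $3$-jets of $\Phi$ along the orbit.

\begin{lemma}\label{L61}
For every $k\geq3$ there exist a family $w_\tau\in C^\infty_c(\R)$, affine in a finite-dimensional parameter $\tau$, a point $o$, and a function $f$ such that, for $\Phi=\Phi_{w_0}$:
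\begin{enumerate}
\item[(a)] $o$ is periodic, of minimal period $L$ say, and $\Phi^L$ is the identity near $o$;
\item[(b)] the map sending $\tau$ to the $k$-jet of $\Phi_{w_\tau}^L$ at $o$ is a submersion at $\tau=0$ into the manifold of $k$-jets of area-preserving maps with source $o$;
\item[(c)] $\Theta_\Phi(f)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(u)=\log(1+e^u)$, $x_j=u\circ\Phi_\ell^j$, and $Y_j=e^{x_j}$. These functions obey the Lyness recurrence $Y_{j+1}Y_{j-1}=1+Y_j$. Explicitly, $Y_{-1},\dots,Y_3$ are
$$
e^v,\qquad e^u,\qquad (1+e^u)e^{-v},\qquad e^{-u}+(1+e^{-u})e^{-v},\qquad e^{-u}(1+e^v)\,,
$$
and $Y_{j+5}=Y_j$. Hence $\Phi_\ell^5$ is the identity. The list shows that $\partial_v^3Y_j=\partial_vY_j$, so $S_{\Phi_\ell}Y_j=-\frac1{24}P(\ell'(x_0),Y_j)$. Therefore
\begin{equation}\label{anom}
\sum_{j=0}^4\big(S_{\Phi_\ell}(Y_n\circ\Phi_\ell^{5-j})\big)\circ\Phi_\ell^j=-\frac1{24}P(\mathcal F,Y_n)\,,\qquad \mathcal F=\sum_{j=0}^4\frac{Y_j}{1+Y_j}\,.
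\end{equation}
The function $\mathcal F$ equals $37/12$ at $u=v=0$ and tends to $3$ as $u,v\to-\infty$, so it is not constant. Choose a point and an index $n\in\{-1,0\}$ for which (\ref{anom}) is nonzero, and let $\bar x_j$ be the value of $x_j$ at this point.

Take an odd integer $l\geq k+2$ and put $L=5+l$. Define germs at zero by
$$
\ell_j(s)=\ell(\bar x_j+s)-\ell(\bar x_j)\quad(0\leq j<5)\,,\qquad \ell_j(s)=2s\cos\frac{2\pi}l\quad(5\leq j<L)\,.
$$
The first five maps $\Phi_{\ell_j}$ are $\Phi_\ell$ in translated coordinates, and their composition is the identity. The other $l$ maps coincide with a single linear map, conjugate to a rotation of order $l$.

Choose distinct real numbers $u_j$, $j\in\mathbb{Z}/L$, and $w_0\in C_c^\infty(\R)$ such that
$$
w_0(u_j+s)=u_{j+1}+u_{j-1}+\ell_j(s)
$$
for small $s$. The points $o_j=(u_j,u_{j-1})$ form an orbit of $\Phi$. In coordinates centred at $o_j$ and $o_{j+1}$, the map $\Phi$ is $\Phi_{\ell_j}$. This proves (a) for $o=o_0$. The linear steps contribute nothing to $\Theta_\Phi$, so (c) follows from (\ref{anom}) with $f$ a translate of $Y_n$.

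To define $w_\tau$, add an arbitrary polynomial of degree at most $k$ to each $\ell_j$ with $j\geq5$, using fixed cut-off functions. Let $\tau$ be the set of their coefficients. Adding $\epsilon W'$ to $\ell_j$ changes $\Phi^L$, to first order in $\epsilon$, by the Hamiltonian vector field of $W(y_j)$, where $y_j=u\circ\Phi^j-u_j$. For $5\leq j<L$ the $y_j$ are linear forms in the coordinates centred at $o$. They are pairwise non-proportional because $l$ is odd. The $d$th powers of $d+1$ such forms span all binary forms of degree $d$. Hence the sums of the functions $W(y_j)$ give all polynomial Hamiltonians of degree at most $k+1$, which proves (b).
\end{proof}

\begin{lemma}\label{L62}
Let $\varphi$ be an area-preserving germ having the $k$-jet of the identity at a point. Then there are time-dependent Hamiltonians with arbitrarily small support and arbitrarily small $C^k$ norm whose time-one maps equal $\varphi^{-1}$ near this point.
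\end{lemma}

\begin{proof}
Place the point at the origin. The smooth isotopy $z\mapsto t^{-1}\varphi^{-1}(tz)$ joins the identity to $\varphi^{-1}$. It is generated by a Hamiltonian which, together with its time derivatives, is $O(|z|^{k+2})$. Cutting it off at $|z|=\rho$ produces a Hamiltonian of $C^k$ norm $O(\rho^2)$ with the same flow near the origin.
\end{proof}

\begin{theorem}\label{TN}
Suppose that $(M,\lambda)$ contains a flat tube. Then there are arbitrarily $C^\infty$-small functions $H$, compactly supported in this tube, such that the contact form $\lambda'=\lambda+H_t\,dt$ has the following property. There exist $2m$ classical observables of $(M,\lambda')$ that are not simultaneously quantizable in any deformation quantization of $(M,\lambda')$.
\end{theorem}

\begin{proof}
We first construct a map $\psi$ of the disc $\Sigma_1$.

\smallskip
\emph{Step 1: a homoclinic loop.} Choose $H_0\in C_c^\infty(\Sigma_1)$ equal to $xp$ on a square $|x|,|p|<2c_0$. We require the trajectory leaving the origin along the positive $x$-axis to return along the positive $p$-axis. Let $\psi_0$ be the time-one map of $\varepsilon H_0$, where $\varepsilon>0$ is small, and put $\mu=e^\varepsilon<4/3$. Then $\psi_0(x,p)=(\mu x,p/\mu)$ for $|x|,|p|\leq\frac32c_0$.

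There exist an integer $N$ and a small open rectangle $U=I\times(-e,e)$ around $(c_0,0)$ such that
$$
\sup I<\mu\inf I\,,\qquad \psi_0^j(U)\cap U=\varnothing\quad(1\leq j\leq N)\,,
$$
and $\psi_0^N(x,0)=(0,\gamma(x))$ with $0<\gamma(x)<c_0$ for $x\in I$. Since $\psi_0^N$ preserves area, $\gamma'\neq0$ and
\begin{equation}\label{glob}
\psi_0^N(x,p)=\Big(-\frac p{\gamma'(x)}+O(p^2),\ \gamma(x)+O(p)\Big)\,.
\end{equation}
We will take $\psi=\psi_0\chi$ with $\chi$ supported in $U$. Then $\psi^N=\psi_0^N\chi$ on $U$. Fix disjoint open intervals $I_k$, $k\geq3$, inside a compact subinterval of $I$.

\smallskip
\emph{Step 2: rescaling.} Fix $k$, the data of Lemma \ref{L61}, a closed disc $\Omega$ containing the orbit of $o$ in its interior, and a point $c\in I_k$. For a large integer $n$, put $\sigma=n^{-2}$ and
$$
\kappa_j(u,v)=\Big(\mu^{j-n}(c+\sigma u),\ \mu^{-j}\big(\gamma(c)+\sigma\gamma'(c)v\big)\Big)\,,\qquad 0\leq j\leq n\,.
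$$
All these maps have Jacobian $\eta=\sigma^2\mu^{-n}\gamma'(c)$. The set $\kappa_n(\Omega)$ lies in $I_k\times(-e,e)$. For $j<n$ the set $\kappa_j(\Omega)$ lies outside $\overline U$, in the region where $\psi_0$ is linear. Hence $\psi\kappa_j=\kappa_{j+1}$ on $\Omega$ for $j<n$.

For $\tau$ near zero, define
$$
K(x)=-\mu^{-n}\Big[\gamma(c)+\gamma'(x)\Big(c+\sigma w_\tau\Big(\frac{x-c}\sigma\Big)\Big)\Big]\,.
$$
Multiply $-\int_c^xK$ by a fixed cut-off function, supported in $I_k\times(-e,e)$ and equal to one near $(c,0)$. The $C^d$ norm of the resulting Hamiltonian is $O(\mu^{-n}\sigma^{-d})$, which tends to zero for each $d$ as $n\to\infty$. Its time-one map $\chi_k$ acts on $\kappa_n(\Omega)$ as $(x,p)\mapsto(x,p+K(x))$. By (\ref{glob}), the area-preserving map $\Phi_{n,\tau}=\kappa_0^{-1}\psi_0^N\chi_k\kappa_n$ is given on $\Omega$ by
$$
\Phi_{n,\tau}(u,v)=\Big(w_\tau(u)-\frac{\gamma'(c)}{\gamma'(c+\sigma u)}\,v,\ \frac{\gamma(c+\sigma u)-\gamma(c)}{\sigma\gamma'(c)}\Big)+O(\mu^{-n}\sigma^{-1})\,.
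$$
The estimate holds with all derivatives in $(u,v,\tau)$. Thus $\Phi_{n,\tau}\to\Phi_{w_\tau}$ in $C^\infty$.

By Lemma \ref{L61}(a,b) and the implicit function theorem, there are $\tau_n\to0$ such that $\Phi_{n,\tau_n}^L$ has the $k$-jet of the identity at $o$. We fix $\tau=\tau_n$. Then $z_k=\kappa_n(o)$ is a periodic point of $\psi_0\chi_k$. Its orbit meets $U$ in $L$ distinct points of $I_k\times(-e,e)$, and its minimal period is $N_k=L(n+N)$.

Apply Lemma \ref{L62} to the germ of $(\psi_0\chi_k)^{N_k}$ at $z_k$. We obtain a map $\chi_k'$ with the $k$-jet of the identity at $z_k$. We take its support inside $I_k\times(-e,e)$ and away from the other points of the orbit. Then $(\psi_0\chi_k\chi_k')^{N_k}$ is the identity near $z_k$.

\smallskip
\emph{Step 3: the form and the observables.} Carry out Step 2 for all $k\geq k_0$. Take $n=n_k$ so large that the periods $N_k$ strictly increase and the conditions stated at the end of Step 4 hold. Arrange also that the Hamiltonians of $\chi_k$ and $\chi_k'$ have $C^k$ norms less than $2^{-k}$. The sums of these Hamiltonians over $k$ converge in $C^\infty$, and their supports are disjoint for different $k$. Hence
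$$
\psi=\psi_0\prod_{k\geq k_0}\chi_k\chi_k'
$$
is the time-one map of a smooth, compactly supported Hamiltonian, which we may take to be $1$-periodic in time. It is as $C^\infty$-small as we please if $\varepsilon$ is small and $k_0$ is large. Let $H$ be its product with a fixed cut-off function on $\Sigma_2$ equal to one near the origin. Near $\Sigma_1\times\{0\}$ the return map of $\lambda'$ is $\psi\times\mathrm{id}$. We denote the return map by $\psi$ again and identify $z_k$ with $(z_k,0)$.

The point $z_k$ has a neighbourhood $U_k\subset\Sigma$ on which $\psi^{N_k}$ is the identity and whose first $N_k$ iterates are disjoint. The orbits of different $U_k$ are disjoint, as the minimal periods differ. Choose real functions $f_{1,k},\dots,f_{2m,k}\in C_c^\infty(U_k)$ with independent differentials at $z_k$ and $f_{1,k}(z_k)\neq0$. Extend them along the closed Reeb orbits through $U_k$, and by zero elsewhere. If $\epsilon_k>0$ decrease fast enough, the sums $f_j=\sum_k\epsilon_kf_{j,k}$ are smooth classical observables. The corresponding set $\oo$ contains the orbits of all the points $z_k$.

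\smallskip
\emph{Step 4: the obstruction.} Suppose that $f_1,\dots,f_{2m}$ are quantizable for some $(\ast,\Delta)$, and let $\Psi$ be as in Lemma \ref{L51}. Near $z_k$ we have
\begin{equation}\label{one}
(\Psi^N\Psi^n)^L=1\,.
\end{equation}
Write the factors of this product in the charts $\kappa_j\times\mathrm{id}$ and put $\hbar=\eta\hbar'$. By Lemma \ref{L51}(a) and (\ref{scale}), the $L$ factors $\Psi^N$ and the $Ln$ factors $\Psi$ take the forms
$$
\big(1+\hbar'A_1'+\hbar'^2(S_{\Phi'}+A_2')\big)\Phi'^\ast\qquad\text{and}\qquad 1+\hbar'A_1'+\hbar'^2A_2'\,,
$$
respectively. Here $\Phi'=\kappa_0^{-1}\psi^N\kappa_n$ has the same $3$-jets as $\Phi_{n,\tau_n}$ along the orbit of $o$. The operator $A_d'$ is $\eta^dA_d$ written in the relevant chart.

The operators $A_d$ come from the two fixed powers $\Psi$ and $\Psi^N$, and all our orbits lie in one compact subset of $\Sigma$. So the coefficients of $A_d$ and their first derivatives are bounded along these orbits, uniformly in $k$. The derivatives of the charts are uniformly bounded too. Next, $A_d$ has order at most $d$, and
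$$
\eta\,\partial_x=\sigma\mu^{-j}\gamma'(c)\,\partial_u\,,\qquad \eta\,\partial_p=\sigma\mu^{j-n}\partial_v\,,\qquad \eta=O(\sigma)\,.
$$
Consequently, the coefficients of $A_d'$ and their first derivatives are bounded along the orbit by $C\sigma$. The constant $C$ depends on the quantization, but not on $k$ or $j$.

Apply (\ref{one}) to the function $f$ of Lemma \ref{L61} and take the coefficient of $\hbar'^2$ at $o$. It is the sum of $\Theta_{\Phi'}(f)$, at most $L(n+1)$ terms containing one operator $A_2'$, and at most $L^2(n+1)^2$ terms containing two operators $A_1'$. Apart from the coefficients just estimated, these terms involve only the $2$-jets of $f$ and of $\Phi',\dots,\Phi'^L$ along the orbit. The latter converge to the jets of the model as $n\to\infty$. Since $\sigma=n^{-2}$, we obtain
\begin{equation}\label{est}
|\Theta_{\Phi'}(f)|\leq b_k\,\frac{C+C^2}{n_k}\,,
\end{equation}
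provided that $n_k$ is large enough for those jets to be within distance one of their limits. The constant $b_k$ depends only on $m$ and the data of Lemma \ref{L61}.

We can now state the conditions postponed in Step 3. They are the proviso just made and the inequalities
$$
|\Theta_{\Phi'}(f)|\geq\frac12|\Theta_\Phi(f)|\,,\qquad \frac{b_k}{n_k}\leq\frac{|\Theta_\Phi(f)|}k\,.
$$
None of them involves the quantization, and all hold for large $n_k$ by Lemma \ref{L61}(c). Together with (\ref{est}) they give $k\leq2(C+C^2)$ for every $k\geq k_0$, a contradiction.
\end{proof}

\begin{cor}\label{CN}
Every cooriented contact structure on a manifold of dimension at least three is defined by a contact form that admits no complete deformation quantization. On a closed manifold, every K-contact form is a $C^\infty$-limit of such forms defining the same contact structure.
\end{cor}

\begin{proof}
The standard contact sphere with a point removed is contactomorphic to the standard $\R^{2m+1}$ \cite[Prop.~2.1.8]{Gei}. Using contact dilations, we can therefore embed a neighbourhood of a Hopf fibre in any Darboux chart. Hence every cooriented contact structure is defined by a form having a flat tube.

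Now let $\lambda$ be K-contact on a closed manifold. We use the approximation of \cite{Ruk}. The closure of the Reeb flow in the isometry group is a torus preserving $\lambda$. If $\xi'$ generates a circle subgroup and is close to $\xi$, then $\lambda/\lambda(\xi')$ is close to $\lambda$ and has Reeb field $\xi'$. Near a principal orbit of this circle action, a local trivialization and Darboux's theorem give a flat tube.

In both cases we apply Theorem \ref{TN}. By Gray's stability theorem \cite[Thm.~2.2.2]{Gei}, a compactly supported diffeomorphism $C^\infty$-close to the identity carries the perturbed form to one defining the original contact structure.
\end{proof}

The proof of Theorem \ref{TN} uses $\ast$ and $\Delta$ only up to order $\nu^2$. No lower order would suffice, because every contact form has a quantization with $\Delta=\xi+O(\nu^2)$ \cite[Sec.~4]{ES1}. Our forms are smooth but not real-analytic, and we do not know whether every real-analytic contact form admits a complete quantization.

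\end{document}
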